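\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ilim}{\varprojlim}
\newcommand{\Seq}{\mathcal S}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Power Series over Strongly Clean Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Strongly clean ring, Power series ring, Inverse limit,
Dual numbers}

\begin{abstract}
It is shown that the power series ring over a strongly clean ring need
not be strongly clean. The property may be lost already over the dual
numbers, or it may hold in every truncation and be lost only in the
inverse limit.
\end{abstract}

\maketitle

\section*{Introduction}

Given an element $a$ in a unital ring $R$, we say that an idempotent
$e$ \emph{splits} $a$ if $ea=ae$ and $a-e$ is invertible. Following
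Nicholson~\cite{nic99}, the ring is \emph{strongly clean} if each of
its elements is split by some idempotent. For an endomorphism $a$ of a
module this is a weak form of Fitting's lemma: the module is the
direct sum of two invariant submodules, with $a$ invertible on one and
$1-a$ invertible on the other.

Write $R_n=R[x]/(x^n)$, where $x$ is central, so that
$R[[x]]=\ilim R_n$. A power series is invertible as soon as its
constant term is. Hence, if $R$ is strongly clean, every element of
$R[[x]]$ is the sum of an idempotent and a unit. The problem is
whether the two can be made to commute:
\begin{center}
\emph{If $R$ is strongly clean, must $R[[x]]$ be strongly clean?}
\end{center}
This question goes back to the work of Chen and Zhou~\cite{cz}, who
obtained a positive answer for strongly $\pi$-regular rings. Diesl,
Dorsey, Garg and Khurana~\cite{ddgk} extended their result to rings
that are complete with respect to an ideal. A more general sufficient
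condition on $R$, that of being \emph{optimally clean}, is studied by
Shifflet in~\cite{shi}. One therefore has implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) between the
following conditions:
\begin{itemize}
\item[(i)] $R$ is optimally clean;
\item[(ii)] $R[[x]]$ is strongly clean;
\item[(iii)] $R_n$ is strongly clean for every $n$;
\item[(iv)] $R$ is strongly clean.
\end{itemize}
We answer the question in the negative. In fact none of the three
implications can be reversed, even among semiprimitive algebras over
a prescribed field.

Section 1 collects the lifting results that we need. In Section 2 we
construct a ring satisfying (iii) but not (ii). It satisfies the
polynomial identities of $2\times2$ matrices, and even the matrix
rings over its truncations are strongly clean. We also show that for
a countable ring condition (i) is equivalent to condition (ii) for its
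ring of eventually constant sequences, although (ii) alone does not
in general imply (i). In Section 3 we construct a strongly clean ring
$R$ for which $R[x]/(x^2)$ is not strongly clean.

The two propositions in Section 1 are known, and their short proofs
are given to keep the paper self-contained. Rings of eventually
constant sequences are a standard source of examples in this subject,
cf.~\cite{nic77}. The role of commutator equations in strong
cleanness is familiar from~\cite{cz} and from the study of triangular
matrix rings by Borooah, Diesl and Dorsey~\cite{bdd}. Our examples
rest on placing two local rings in one field in such a way that the
same scalar has residue $0$ in the first and residue $1$ in the
second.

\section{Lifting Idempotents}

All rings, subrings and morphisms are unital. We write $[a,b]=ab-ba$,
and $[a,T]=\{[a,b]\mid b\in T\}$ for a subset $T$.

If $e$ splits $a$, then $\pi(e)$ splits $\pi(a)$ for every morphism
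$\pi$. Quotients, direct products and directed unions of strongly
clean rings are strongly clean. A local ring $A$ is strongly clean,
and its only idempotents are $0$ and $1$. Note that there is sometimes
no choice between them: an element of the radical $J(A)$ is split only
by $1$, and an element of $1+J(A)$ only by $0$.

We call $e$ a \emph{Fitting idempotent} for $a$ if $e$ splits $a$ and
$ae$ is nilpotent. We begin with a simple case in which the passage to
the limit causes no difficulty, cf.~\cite{cz} and~\cite{ddgk}.

\begin{prop}\label{fitting}
The inverse limit of a sequence of finite-dimensional algebras over a
field is strongly clean.
\end{prop}

\begin{proof}
Let $a$ be an element of a finite-dimensional $k$-algebra $Q$. Then
$k[a]$ is a finite product of local rings with nilpotent radicals. The
sum of the units of those factors in which $a$ is nilpotent is a
Fitting idempotent for $a$.

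If $e$ is any Fitting idempotent for $a$ and $p=1-e$, then
$a^m=(a-e)^mp=p(a-e)^m$ for large $m$. Thus $pQ=a^mQ$ and $Qp=Qa^m$.
If $q$ arises in the same way from another Fitting idempotent, then
$p\in qQ$ and $q\in Qp$, whence $p=qp=q$. So the Fitting idempotent is
unique.

Morphisms preserve Fitting idempotents. For an element $a=(a_n)$ of
the inverse limit, the Fitting idempotents $e_n$ of the $a_n$
therefore form a coherent sequence, and so do the inverses of the
$a_n-e_n$. Consequently $e=(e_n)$ splits $a$.
\end{proof}

Recall from~\cite{shi} that $R$ is \emph{optimally clean} if every $a$
in $R$ is split by an idempotent $e$ such that $[e,R]\subset[a,R]$.
This condition allows a splitting to be lifted one step at a time
through the rings $R_n$.

\begin{prop}\label{optimal} {\rm (cf.~\cite{shi})}
If $R$ is optimally clean, then $R[[x]]$ is strongly clean.
\end{prop}

\begin{proof}
Let $a$ in $R[[x]]$ have constant term $a_0$, and choose $e$ in $R$
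splitting $a_0$ with $[e,R]\subset[a_0,R]$. Put $a^{(1)}=a$.

Suppose that $a^{(n)}$ has constant term $a_0$ and commutes with $e$
modulo $x^n$, and let $b$ be its coefficient of $x^n$. Choose $y$ in
$R$ with $[a_0,y]=-[e,[e,b]]$, and put
\[
u_n=1+yx^n,\qquad a^{(n+1)}=u_n^{-1}a^{(n)}u_n.
\]
Then $a^{(n+1)}\equiv a^{(n)}+[a_0,y]x^n$ modulo $x^{n+1}$. As $e$ is
idempotent we have $[e,[e,[e,b]]]=[e,b]$, so $a^{(n+1)}$ commutes with
$e$ modulo $x^{n+1}$.

The products $u_1u_2\cdots u_n$ converge $x$-adically to a unit $u$,
and $u^{-1}au$ commutes with $e$. The constant term of $u^{-1}au-e$ is
the unit $a_0-e$. Hence $ueu^{-1}$ splits $a$.
\end{proof}

Conversely, the commutator equation has to be solved however late in
the series a perturbation appears.

\begin{lem}\label{obstruction}
Let $a,b\in R$ and $n\ge1$. If $a+bx^n$ is split in $R[[x]]$ by an
idempotent with constant term $e_0$, then $[e_0,b]\in[a,R]$.
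\end{lem}

\begin{proof}
Write the idempotent as $\sum e_ix^i$. The coefficient of $x^n$ in its
commutator with $a+bx^n$ is $[e_n,a]+[e_0,b]$. This vanishes, so
$[e_0,b]=[a,e_n]$.
\end{proof}

\section{Sequence Rings}

If $D$ is a subring of a ring $B$, we let $\Seq(B,D)$ denote the ring
of sequences $a=(a(j))_{j\ge1}$ in $B$ that are eventually constant,
with eventual value $a(\infty)$ in $D$. Evaluation at $j$ is a
surjective morphism onto $B$, and evaluation at $\infty$ is a
surjective morphism onto $D$. We abbreviate $\Seq(B,B)$ to $\Seq(B)$.

\begin{lem}\label{finite}
The ring $S=\Seq(B,D)$ is strongly clean if and only if $B$ and $D$
are. More generally, for all $r,n\ge1$ the ring $\mathbb M_r(S_n)$ is
strongly clean if and only if $\mathbb M_r(B_n)$ and
$\mathbb M_r(D_n)$ are.
\end{lem}

\begin{proof}
Both $B$ and $D$ are quotients of $S$, and $S$ is an increasing union
of subrings isomorphic to $B^m\times D$. This proves the first
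statement. An element of $\mathbb M_r(S_n)$ involves only finitely
many sequences, so
\[
\mathbb M_r(S_n)\cong\Seq(\mathbb M_r(B_n),\mathbb M_r(D_n)),
\]
and the second statement follows.
\end{proof}

A power series over $\Seq(B,D)$ involves infinitely many sequences,
which need not become constant at the same time. This leads to a
condition on the way $D$ sits in $B$.

\begin{lem}\label{infinite}
Assume that $\Seq(B,D)[[x]]$ is strongly clean. For each $d$ in $D$
and each non-empty countable subset $T$ of $B$ there is then an
idempotent $p$ that splits $d$ in $D$ and satisfies
$[p,T]\subset[d,B]$.
\end{lem}

\begin{proof}
Let $(b_j)_{j\ge1}$ be a sequence in $T$ in which every element of $T$
occurs infinitely often. Let $c_j$ in $\Seq(B,D)$ be the sequence with
value $b_j$ at $j$ and $0$ elsewhere. Regarding $d$ as a constant
sequence, put
\[
a=d+\sum_{j\ge1}c_jx^j.
\]
Choose an idempotent $e=\sum e_ix^i$ that splits $a$. Then $e_0$
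splits $d$ in $\Seq(B,D)$, so $p=e_0(\infty)$ splits $d$ in $D$.

Evaluating all coefficients at $j$ gives a morphism into $B[[x]]$
which takes $a$ to $d+b_jx^j$. For all large $j$ the image of $e$ has
constant term $e_0(j)=p$, and then $[p,b_j]\in[d,B]$ by
Lemma~\ref{obstruction}. These $b_j$ exhaust $T$.
\end{proof}

\begin{theor}\label{series}
For every field $k$ there is a semiprimitive $k$-algebra $R$,
satisfying the polynomial identities of $2\times2$ matrices over an
extension field, such that $\mathbb M_r(R[x]/(x^n))$ is strongly clean
for all $r,n\ge1$, but $R[[x]]$ is not strongly clean.
\end{theor}

\begin{proof}
Let $A_0=k[[t]]$ and $A_1=k[[t-1]]$ be the completions of $k[t]$ at
$0$ and at $1$. Their fields of fractions are extensions of $k(t)$, so
they can be embedded over $k(t)$ in a common field $K$. Put
\begin{equation}\label{pair}
B=\mathbb M_2(K),\qquad
D=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},
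\end{equation}
and let $R=\Seq(B,D)$. Since $R$ is a subdirect product of copies of
$\mathbb M_2(K)$, it is semiprimitive and satisfies the identities of
that ring.

The ring $\mathbb M_r(B_n)$ is a finite-dimensional $K$-algebra. The
ring $\mathbb M_r(D_n)$ is the inverse limit of its quotients by the
powers of $t(t-1)$, and these are finite-dimensional $k$-algebras. By
Proposition~\ref{fitting} and Lemma~\ref{finite}, the ring
$\mathbb M_r(R_n)$ is strongly clean.

Now consider $d=\diag(t,t)$ in $D$. Since $t\in J(A_0)$ and
$t\in1+J(A_1)$, the only idempotent that splits $d$ in $D$ is
$p=\diag(1,0)$. As $d$ is central in $B$ we have $[d,B]=0$, whereas
$[p,e_{12}]=e_{12}\ne0$ for the matrix unit $e_{12}$. By
Lemma~\ref{infinite}, applied with $T=\{e_{12}\}$, the ring $R[[x]]$
is not strongly clean.
\end{proof}

\begin{corol}
The inverse limit of a sequence of strongly clean rings need not be
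strongly clean, even when all the connecting morphisms are surjective
and have kernels of square zero.
\end{corol}

\begin{proof}
Take the rings $R_n$, with $R$ as in Theorem~\ref{series}.
\end{proof}

If one only asks that the rings $R_n$ themselves be strongly clean,
there is a countable example. Take
\[
B=\mathbb M_2(\mathbb Q),\qquad
D=\diag(\mathbb Z_{(2)},\mathbb Z_{(3)}),\qquad d=4.
\]
Each $D_n$ is a product of two local rings, hence strongly clean, and
the rest of the proof is unchanged.

The same construction identifies what the sufficient condition in
Proposition~\ref{optimal} means for a countable ring.

\begin{theor}\label{charact}
A countable ring $R$ is optimally clean if and only if $\Seq(R)[[x]]$
is strongly clean.
\end{theor}

\begin{proof}
If $\Seq(R)[[x]]$ is strongly clean, apply Lemma~\ref{infinite} with
$B=D=T=R$.

Conversely, let $R$ be optimally clean. For all $a,b$ in $R$ fix an
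idempotent $e_a$ splitting $a$ and an element $y_{a,b}$ such that
$[e_a,b]=[a,y_{a,b}]$. Applied coordinatewise to eventually constant
sequences, these choices produce eventually constant sequences. Thus
$\Seq(R)$ is optimally clean, and Proposition~\ref{optimal} applies.
\end{proof}

\begin{prop}\label{notoptimal}
Over every field there is a semiprimitive algebra $R$ which is not
optimally clean, although $R[[x]]$ is strongly clean.
\end{prop}

\begin{proof}
Take $B$ and $D$ as in (\ref{pair}), and let $\Omega$ be an
uncountable set. Let $R$ be the ring of functions from $\Omega$ to $B$
which outside some countable set have a constant value in $D$. This is
again a subdirect product of copies of $B$.

The coefficients of a given element of $R[[x]]$ are all constant
outside one countable set $X$. The element therefore lies in a subring
isomorphic to $B[[x]]^X\times D[[x]]$. This subring is strongly clean,
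because $B[[x]]$ is covered by Proposition~\ref{fitting} and $D[[x]]$
is a product of two local rings. Hence $R[[x]]$ is strongly clean.

On the other hand, the constant function $d=\diag(t,t)$ is central in
$R$. Any idempotent $e$ that splits it equals $\diag(1,0)$ outside a
countable set, so $[e,R]\ne0=[d,R]$.
\end{proof}

\section{Dual Numbers}

In the examples above every finite truncation is strongly clean. To
obtain a failure at the first step we replace matrices with operators
on an infinite-dimensional space.

Fix a field $k$, and let $K=k(s,t)$ be the field of rational functions
in two variables. Consider the $K[[z]]$-module $W=K((z))/K[[z]]$, and
let $W_m$ be the $K$-span of the classes of $z^{-1},\dots,z^{-m}$. Any
vector in $W_m\setminus W_{m-1}$ generates $W_m$ under the action of
$K[z]$. It follows that
\begin{equation}\label{uniserial}
\text{\emph{every proper $z$-invariant subspace of $W$ is
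finite-dimensional.}}
\end{equation}

Put $V=Kv\oplus W$, where $v$ is a new basis vector. Let $E$ be the
ring of $K$-linear operators on $V$ of the form
\[
a=(0\oplus g)+F,\qquad g\in K[[z]],\quad F\text{ of finite rank}.
\]
A non-zero $g$ acts surjectively on $W$, so $g$ is determined by $a$.
Setting $\chi(a)=g$ we obtain a morphism $\chi$ of $E$ onto $K[[z]]$,
whose kernel consists of the operators of finite rank.

\begin{lem}\label{inverse}
If $u$ in $E$ is bijective on $V$ and $\chi(u)$ is invertible, then
$u^{-1}\in E$.
\end{lem}

\begin{proof}
Choose $b$ in $E$ with $\chi(b)=\chi(u)^{-1}$. Then
$u^{-1}-b=u^{-1}(1-ub)$ has finite rank.
\end{proof}

\begin{lem}\label{decomp}
Let $a\in E$, and let $\lambda$ be the constant term of $\chi(a)$.
There is a decomposition $V=U\oplus C$ into $a$-invariant subspaces,
such that $U$ is finite-dimensional and $a-\lambda$ is locally
nilpotent on $C$. We can arrange that $v\in U$ in each of the
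following cases:
\begin{itemize}
\item[(a)] $av=\mu v$ for some $\mu\ne\lambda$ in $K$;
\item[(b)] $\chi(a)=\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Write $a=(0\oplus g)+F$, and put $b=a-\lambda$ and
$V_m=Kv\oplus W_m$. Choose $N$ such that $FV\subset V_N$. For $m\ge N$
the space $V_m$ is $b$-invariant, and $b$ is nilpotent on $V_m/V_N$.
By Fitting's lemma $V_m=U_m\oplus C_m$, with $b$ bijective on $U_m$
and nilpotent on $C_m$. Nilpotence on $V_m/V_N$ gives
$U_m\subset V_N$, whence $U_m=U_N$. The spaces $C_m$ increase with
$m$, so we may take $U=U_N$ and $C=\bigcup C_m$. In case (a) the
vector $v$ is an eigenvector for $b$ with non-zero eigenvalue, and so
$v\in U$.

In case (b) we choose the decomposition differently. Now $b$ has
finite rank, so there is a finite-dimensional subspace $U$ containing
$v$ and $bV$ such that $U+\ker b=V$. Let $C$ be a complement of $U$
contained in $\ker b$. Both spaces are $b$-invariant, and $b$ vanishes
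on $C$.
\end{proof}

The substitution $f(s,t)\mapsto f(s+z,t)$ takes non-zero polynomials
over $k$ to units of $K[[z]]$. It therefore extends to an embedding
\[
\tau\colon K\longrightarrow K[[z]].
\]
The constant term of $\tau(f)$ is $f$, and $\tau(f)=f$ whenever
$f\in k(t)$. Consider the local subrings
\[
L_0=k[t]_{(t)}\qquad\text{and}\qquad L_1=k(s)[t]_{(t-1)}
\]
of $K$, and define
\begin{equation}\label{ring}
R=\{a\in E\mid av\in L_0v\ \text{ and }\ \chi(a)\in\tau(L_1)\}.
\end{equation}
This is a $k$-subalgebra of $E$. It has morphisms
$\pi_i\colon R\to L_i$ for $i=0,1$, given by $av=\pi_0(a)v$ and
$\chi(a)=\tau(\pi_1(a))$.

\begin{theor}\label{dual}
The ring $R$ in {\rm(\ref{ring})} is strongly clean, but $R[x]/(x^2)$
is not.
\end{theor}

\begin{proof}
Take $a$ in $R$, and put $\mu=\pi_0(a)$ and $\lambda=\pi_1(a)$. Then
$\lambda$ is the constant term of $\chi(a)$. If $\lambda=\mu$, then
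$\lambda\in k(t)$ and so $\chi(a)=\tau(\lambda)=\lambda$. Thus one of
the two cases in Lemma~\ref{decomp} always applies, and we obtain
$V=U\oplus C$ with $v\in U$. Decompose further $U=U'\oplus U''$ into
$a$-invariant subspaces, where $U'$ is the generalized eigenspace of
$a|U$ for $\mu$. Note that $v\in U'$.

Since $L_0$ and $L_1$ are local, there are $\delta_0,\delta_1$ in
$\{0,1\}$ such that $\mu-\delta_0$ is invertible in $L_0$ and
$\lambda-\delta_1$ is invertible in $L_1$. Let $e''$ be the Fitting
idempotent of $a|U''$, and define
\[
e=\delta_0\oplus e''\oplus\delta_1
\quad\text{on}\quad V=U'\oplus U''\oplus C.
\]
This is an idempotent commuting with $a$. It belongs to $R$, because
$ev=\delta_0v$ and $e-\delta_1$ has finite rank.

The operator $u=a-e$ is bijective on $U''$. On each of $U'$ and $C$ it
is a non-zero scalar plus a locally nilpotent operator, so it is
bijective there too. Moreover $\chi(u)=\tau(\lambda-\delta_1)$ is
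invertible, and thus $u^{-1}\in E$ by Lemma~\ref{inverse}. Finally,
\[
u^{-1}v=(\mu-\delta_0)^{-1}v\in L_0v,\qquad
\chi(u^{-1})=\tau\big((\lambda-\delta_1)^{-1}\big)\in\tau(L_1).
\]
Hence $u^{-1}\in R$, and $R$ is strongly clean.

For the second assertion choose a non-zero linear functional $\varphi$
on $V$ with $\varphi(v)=0$. Define operators $G$ and $H$ on $V$ by
\[
Gw=\varphi(w)v,\qquad H=0\oplus(s+z).
\]
Both annihilate $v$, while $\chi(G)=0$ and $\chi(H)=\tau(s)$. So $G$
and $H$ belong to $R$, as does the scalar operator $t$. Assume, to
obtain a contradiction, that
\[
(t+G)+Hx
\]
is split in $R[x]/(x^2)$ by an idempotent $e+e'x$.

Then $\pi_i(e)$ splits $t$ in $L_i$. Since $t\in J(L_0)$ and
$t\in1+J(L_1)$, this forces $\pi_0(e)=1$ and $\pi_1(e)=0$. In other
words, $ev=v$ and $e$ has finite rank. The commutation relation reads
\begin{equation}\label{commute}
eG=Ge,\qquad eH-He=Ge'-e'G.
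\end{equation}

Let $w\in\ker e$. The first equation in (\ref{commute}) gives
$\varphi(w)v=eGw=0$, so $\varphi(w)=0$ and $Gw=0$. The second equation
now gives $eHw=\varphi(e'w)v$. Since $ev=v$, this means that
\[
Hw-\varphi(e'w)v\in\ker e.
\]
As $Hv=0$ and $\varphi(v)=0$, we conclude that the space
$Y=\ker e+Kv$ is $H$-invariant and contained in $\ker\varphi$.

The intersection $Y\cap W$ is therefore invariant under $s+z$, hence
under $z$. It has finite codimension in $W$, because $e$ has finite
rank. By (\ref{uniserial}) it is all of $W$. Thus $Y=V$, which
contradicts $\varphi\ne0$.
\end{proof}

\begin{corol}\label{semiprim}
Over every field there is a semiprimitive, strongly clean algebra $S$
such that neither $S[[x]]$ nor any of the rings $S[x]/(x^n)$ with
$n\ge2$ is strongly clean.
\end{corol}

\begin{proof}
The ring $E$ is primitive, since it contains all operators of finite
rank on $V$. It is also strongly clean. Indeed, given $a$ in $E$, take
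$\lambda$ and $V=U\oplus C$ as in Lemma~\ref{decomp}, and choose
$\delta\ne\lambda$ in $\{0,1\}$. Let $e$ be the Fitting idempotent of
$a|U$ on $U$, and $\delta$ on $C$. Then $e\in E$, and $e$ splits $a$
by Lemma~\ref{inverse}.

With $R$ as in (\ref{ring}), put $S=\Seq(E,R)$. This ring is a
subdirect product of copies of $E$, hence semiprimitive, and it is
strongly clean by Lemma~\ref{finite} and Theorem~\ref{dual}. But
$S[[x]]$ and all the rings $S[x]/(x^n)$ with $n\ge2$ have $R[x]/(x^2)$
as a quotient, so none of them is strongly clean.
\end{proof}

Proposition~\ref{notoptimal}, Theorem~\ref{series} and
Corollary~\ref{semiprim} show, in that order, that the three
implications in the Introduction are strict.

\begin{thebibliography}{9}

\bibitem{bdd} G. Borooah, A. J. Diesl and T. J. Dorsey,
\emph{Strongly clean triangular matrix rings over local rings},
J. Algebra \textbf{312} (2007), 773--797.

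\bibitem{cz} J. Chen and Y. Zhou,
\emph{Strongly clean power series rings},
Proc. Edinburgh Math. Soc. \textbf{50} (2007), 73--85.

\bibitem{ddgk} A. J. Diesl, T. J. Dorsey, S. Garg and D. Khurana,
\emph{A note on completeness and strongly clean rings},
J. Pure Appl. Algebra \textbf{218} (2014), 661--665.

\bibitem{nic77} W. K. Nicholson,
\emph{Lifting idempotents and exchange rings},
Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{nic99} W. K. Nicholson,
\emph{Strongly clean rings and Fitting's lemma},
Comm. Algebra \textbf{27} (1999), 3583--3592.

\bibitem{shi} D. R. Shifflet,
\emph{Optimally clean rings},
Ph.D. thesis, Bowling Green State University, 2011.

\end{thebibliography}

\end{document}
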